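\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\TC}{\mathsf{TC}}
\newcommand{\cat}{\mathsf{cat}}
\newcommand{\cd}{\mathsf{cd}}

\title[Topological complexity sequences and recoloring]{Monotonicity of topological complexity sequences by recoloring}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
  Kishimoto and Minowa proved that the topological complexities of the Milnor constructions of a group of infinite cohomological dimension form a weakly increasing and unbounded sequence. We give an elementary proof, in which the comparison theorem for topological complexity used by them is replaced by an explicit rule for coloring a barycentric subdivision. We also shorten the proof of their growth estimate for finite groups of even order.
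\end{abstract}

\maketitle


\section{Introduction}\label{Introduction}

Farber \cite{F} introduced topological complexity to count the continuous rules needed for planning motions in a space $X$. A \emph{motion planner} on a subset $U\subset X\times X$ is a section over $U$ of the map
\[
  X^{[0,1]}\to X\times X,\quad\ell\mapsto(\ell(0),\ell(1)).
\]
Equivalently, it is a homotopy between the two projections $U\to X$. The \emph{topological complexity} $\TC(X)$ is the least $k$ such that $k+1$ open sets with motion planners cover $X\times X$, and is $\infty$ if there is no such $k$.

For a discrete group $G$, let $E_nG$ be the join of $n+1$ copies of $G$, regarded as an $n$-dimensional simplicial complex on which $G$ acts freely. Its orbit space $B_nG$ is the $n$-th Milnor construction \cite{Mi1}, and the union of the CW complexes $B_nG$ is the classifying space $BG$. Kishimoto and Minowa \cite{KM} put
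\[
  \TC^n(G)=\TC(B_nG)
\]
and called $\{\TC^n(G)\}_{n\ge 1}$ the \emph{topological complexity sequence} of $G$. Our purpose is to give a simpler proof of their main theorem \cite[Theorem 1.2]{KM}, which we state with its accompanying lower bound. We write $\cd(G)$ for the cohomological dimension of $G$.

\begin{theorem}
  \label{main 1}
  If $\cd(G)=\infty$, then for every $n\ge 1$,
  \[
    n\le\TC^n(G)\le\TC^{n+1}(G).
  \]
  In particular, the sequence $\{\TC^n(G)\}_{n\ge 1}$ is weakly increasing and unbounded.
\end{theorem}

In \cite{KM}, the first inequality comes from powers of the Berstein class. For the second, the Milnor constructions are identified with Ganea spaces by the Dold-Lashof construction, the Blakers-Massey theorem is applied, and the conclusion is drawn from a comparison theorem of Garc\'{i}a Calcines and Vandembroucq \cite[Theorem 3]{GCV}. The difficulty lies in this last theorem. Pave\v{s}i\'{c} \cite{P} proved a general theorem of the same kind, and applied it to the skeleta of a CW complex. His proof rests on Schwarz's characterization of sectional category by fiberwise joins \cite{S} and on the connectivity of iterated joins of maps.

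We use none of these results, and work directly with open covers. A motion planner in $B_{n+1}G$ for pairs of points of $B_nG$ can be pushed into $B_nG$ as soon as its domain has dimension less than $n$. We encode a cover by $k+1$ sets as a coloring of the vertices of a complex of dimension at most $2n$, and give each barycenter the color
\[
  \min\{\text{codimension of the simplex},\ \text{colors of its vertices}\}.
\]
This keeps all motion planners and lowers the dimension of the last set to at most $2n-k$. If $k\ge n+1$, the last motion planner can thus be pushed into $B_nG$. Treating each color in turn finishes the proof.

The resulting inequality, Proposition \ref{comparison}, is contained in \cite{GCV,P} in the case we need; our contribution is its proof. The coloring rule refines the coloring of barycenters by dimension in the classical proof that the Lusternik-Schnirelmann category is at most the dimension. Related ideas appear in the work of Singhof \cite{Si}, who lowers the dimension of the members of a categorical cover, and of Izmestiev, Klee and Novik \cite[Theorem 3.1]{IKN}, who repair colorings by stellar subdivisions. Our description of motion planners by homotopies between two maps follows \cite{MM}.

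Kishimoto and Minowa also studied the growth function
\[
  \alpha_G(n)=|\{m\ge 1\mid\TC^m(G)\le n\}|.
\]
Write $[x]$ for the integer part of $x$ and $\alpha(n)$ for the number of ones in the binary expansion of $n$, and put
\[
  j_k=\left[\frac{k}{4}\right]+\alpha\left(\left[\frac{k}{2}\right]\right),\qquad\beta(n)=\min_{n<k\le 2n}\bigl(2j_k+2\alpha(j_k)-3\bigr).
\]
They obtained the next two statements for finite groups of even order, by means of $\mathcal{D}$-topological complexity. We replace that part of their argument by one explicit map.

\begin{theorem}
  \label{main 2}
  If a group $G$ has an element of order two, then for every $n\ge 1$,
  \[
    \left[\frac{n}{2}\right]\le\alpha_G(n)\le\beta(n).
  \]
\end{theorem}

\begin{corollary}
  \label{main 3}
  If a group $G$ has an element of order two, then $\alpha_G(n)/n\to 1/2$ as $n\to\infty$.
\end{corollary}

Minowa \cite{M} has recently established this limit for all nontrivial finite groups, using Brown-Peterson cohomology. We do not treat groups of odd order in Theorem \ref{main 2} or Corollary \ref{main 3}.


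\section{Monotonicity}

In this section, we prove Theorem \ref{main 1}. Simplicial complexes may be infinite, and carry the weak topology. We recall three standard facts.

\begin{enumerate}
  \item[(A)] If $X$ is a CW complex of dimension at most $n$, then $X\times X$ is homotopy equivalent to a simplicial complex of dimension at most $2n$ \cite[Theorem 2C.5]{H}. (The product topology and the CW topology on $X\times X$ give the same homotopy type \cite{Mi2}.)

  \item[(B)] Given an open cover of a simplicial complex, there is a subdivision in which the closed star of each vertex lies in a member of the cover \cite[Theorem 16.4]{Mu}.

  \item[(C)] Let $(Y,X)$ be an $n$-connected pair, and let $A$ be a CW complex of dimension less than $n$. Two maps $A\to X$ which are homotopic in $Y$ are homotopic in $X$. This is the compression lemma \cite[Lemma 4.6]{H} for the pair $(A\times[0,1],A\times\{0,1\})$.
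\end{enumerate}

A \emph{coloring} of a simplicial complex $K$ is an arbitrary function $c$ from its vertices to $\{0,\ldots,k\}$. Let $K_i$ be the subcomplex of simplices all of whose vertices have color $i$, and let $N_i$ be the union of the open stars of the vertices of color $i$. Then $N_0,\ldots,N_k$ form an open cover of $K$. Moreover, $N_i$ deformation retracts onto $K_i$, by shrinking the barycentric coordinates of the other colors linearly to zero.

\begin{lemma}
  \label{recoloring}
  Let $K$ be a colored simplicial complex of dimension at most $d$. Then its barycentric subdivision $K'$ has a coloring by $0,\ldots,k$ such that for each $i$,
  \begin{enumerate}
    \item every simplex of $K'_i$ has dimension at most $d-i$;
    \item every simplex of $K'_i$ of positive dimension lies in the subset $N_i$ of $K$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Give the barycenter of a simplex $\sigma$ with vertices $v_0,\ldots,v_s$ the color
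  \[
    \min\{d-\dim\sigma,\ c(v_0),\ldots,c(v_s)\}.
  \]
  A simplex $\tau$ of $K'_i$ is spanned by the barycenters of a chain $\sigma_0\subsetneq\cdots\subsetneq\sigma_r$, all of color $i$. Hence $r\le\dim\sigma_r\le d-i$, which is (1). If $r\ge 1$, then $d-\dim\sigma_0>d-\dim\sigma_r\ge i$, so the minimum for $\sigma_0$ is attained at a vertex $v$ with $c(v)=i$. Since $v$ belongs to every $\sigma_j$, its barycentric coordinate is positive at every vertex of $\tau$, and so on all of $\tau$. Thus $\tau\subset N_i$.
\end{proof}

\begin{proposition}
  \label{comparison}
  Let $n\ge 1$, and let $(Y,X)$ be an $n$-connected CW pair such that $X$ is connected and $\dim X\le n$. Then
  \[
    \TC(X)\le\max\{\TC(Y),n+1\}.
  \]
\end{proposition}

\begin{proof}
  Let $k$ be the right-hand side, which we may assume finite. By (A), there is a homotopy equivalence $(f,g)\colon K\to X\times X$, where $K$ is a simplicial complex of dimension at most $2n$. For $Z=X$ or $Y$, call a subset $A\subset K$ \emph{$Z$-good} if $f|_A$ and $g|_A$ are homotopic as maps into $Z$. It suffices to cover $K$ by $k+1$ open $X$-good sets, because their preimages under a homotopy inverse of $(f,g)$ have motion planners.

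  Since $\TC(Y)\le k$, pulling back a cover of $Y\times Y$ gives a cover of $K$ by open $Y$-good sets $U_0,\ldots,U_k$. Subdivide $K$ as in (B), and give each vertex a color $i$ such that $U_i$ contains its closed star. Then $K_i\subset U_i$, so every $K_i$ is $Y$-good.

  Now apply Lemma \ref{recoloring} with $d=2n$. If $K_i$ is $Z$-good, then so is $N_i$, which deformation retracts onto it. Then so is $K'_i$, since it is the disjoint union of a subcomplex lying in $N_i$ and a set of isolated vertices, and $Z$ is path-connected. In particular, every $K'_i$ is $Y$-good. Moreover,
  \[
    \dim K'_k\le 2n-k<n,
  \]
  so $K'_k$ is $X$-good by (C).

  Thus passing from $K$ to $K'$ preserves both kinds of goodness for every color, and makes the last color $X$-good. Perform this step $k+1$ times, renumbering the colors so that each takes its turn as the last one. In the final coloring every $K_i$ is $X$-good, and the corresponding sets $N_i$ form the required cover.
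\end{proof}

We turn to the Milnor constructions. Write $E_\infty G=\bigcup_nE_nG$, which is contractible, and $B_\infty G=BG$. Being a join of $n+1$ nonempty discrete sets, $E_nG$ is $(n-1)$-connected. So the pair $(E_mG,E_nG)$ is $n$-connected for $1\le n<m\le\infty$, by its homotopy exact sequence. Since maps from disks lift to covering spaces,
\begin{equation}
  \label{connectivity}
  (B_mG,B_nG)\text{ is $n$-connected for }1\le n<m\le\infty.
\end{equation}
The lower bound now follows by the classical classifying map argument (cf.\ \cite{Mi1,S}).

\begin{lemma}
  \label{lower bound}
  If $\cd(G)\ge n\ge 1$, then $\TC^n(G)\ge n$.
\end{lemma}

\begin{proof}
  Suppose that $k=\TC^n(G)<n$. Restricting motion planners to $B_nG\times\{*\}$, we cover $B_nG$ by open sets $V_0,\ldots,V_k$ whose inclusions are null-homotopic. The covering $p\colon E_nG\to B_nG$ is trivial over each $V_i$, so there are locally constant $G$-maps $g_i\colon p^{-1}(V_i)\to G$. Choose a partition of unity $t_0,\ldots,t_k$ with the support of $t_i$ in $V_i$. In join coordinates,
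  \[
    x\mapsto\bigl(t_0(p(x))g_0(x),\ldots,t_k(p(x))g_k(x)\bigr)
  \]
  is a $G$-map $E_nG\to E_kG$; it is continuous because it locally takes values in a single simplex. Any two $G$-maps from a free $G$-complex to the contractible space $E_\infty G$ are $G$-homotopic. Hence the inclusion $B_nG\to BG$ factors up to homotopy through $B_kG$, which has dimension less than $n$. So for every $G$-module $M$, the restriction
  \[
    H^n(G;M)=H^n(BG;M)\to H^n(B_nG;M)
  \]
  is zero. It is also injective by \eqref{connectivity}. Thus $H^n(G;M)=0$ for all $M$, which means that $\cd(G)<n$ \cite[Section VIII.2]{B}. This is a contradiction.
\end{proof}

\begin{proof}
  [Proof of Theorem \ref{main 1}]
  By Lemma \ref{lower bound}, $\TC^n(G)\ge n$ for all $n\ge 1$. By \eqref{connectivity}, Proposition \ref{comparison} applies to the pair $(B_{n+1}G,B_nG)$, and gives
  \[
    \TC^n(G)\le\max\{\TC^{n+1}(G),n+1\}=\TC^{n+1}(G).\qedhere
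  \]
\end{proof}


\section{Estimate of the growth}

In this section, we deduce Theorem \ref{main 2} from the same two sources on real projective spaces as in \cite{KM}. A continuous map $F\colon\R^{n+1}\times\R^{n+1}\to\R^{k+1}$ is \emph{nonsingular} if $F(\lambda x,\mu y)=\lambda\mu F(x,y)$ for all $\lambda,\mu\in\R$, and $F(x,y)\ne 0$ whenever $x\ne 0$ and $y\ne 0$. Farber, Tabachnikov and Yuzvinsky \cite{FTY} proved that such a map exists if and only if $\TC(\R P^n)\le k$, and that $\TC(\R P^n)$ is the immersion dimension of $\R P^n$ unless $n=1,3,7$. Davis \cite{D} proved that for $j\ge 1$, there is no immersion of $\R P^{2(j+\alpha(j)-1)}$ into $\R^{4j-2\alpha(j)}$. Therefore
\begin{equation}
  \label{Davis}
  \TC(\R P^{2(j+\alpha(j)-1)})>4j-2\alpha(j).
\end{equation}

The next proof combines the construction of nonsingular maps in \cite{FTY} with the double coset retraction of \cite{KM}, which here becomes a choice of signs.

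\begin{lemma}
  \label{involution}
  If $G$ has an element $h$ of order two, then $\TC(\R P^n)\le\TC^n(G)$ for every $n\ge 1$.
\end{lemma}

\begin{proof}
  Let $H=\{1,h\}$. Choose an element $z$ in each double coset of $H$, and put
  \[
    \epsilon(z)=\epsilon(hzh)=1,\qquad\epsilon(hz)=\epsilon(zh)=-1.
  \]
  Neither $z$ nor $hzh$ equals $hz$ or $zh$, so this defines a function $\epsilon\colon G\to\{\pm 1\}$ with $\epsilon(hg)=\epsilon(gh)=-\epsilon(g)$ for all $g\in G$.

  Identify $E_nH\subset E_nG$ with $S^n$, so that $h$ acts antipodally and $\R P^n\subset B_nG$. Let $k=\TC^n(G)$, and cover $B_nG\times B_nG$ by open sets $U_0,\ldots,U_k$ with motion planners. If $(x,y)\in S^n\times S^n$ lies over $U_i$, lift the path given by the $i$-th motion planner to a path in $E_nG$ starting at $x$. It ends at $g_i(x,y)y$ for a unique $g_i(x,y)\in G$. The function $g_i$ is locally constant, and
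  \[
    g_i(-x,y)=hg_i(x,y),\qquad g_i(x,-y)=g_i(x,y)h.
  \]
  Take a partition of unity $t_0,\ldots,t_k$ on $\R P^n\times\R P^n$ with the support of $t_i$ in $U_i$, and pull it back to $S^n\times S^n$. Then
  \[
    \bigl(t_0\,\epsilon(g_0),\ldots,t_k\,\epsilon(g_k)\bigr)\colon S^n\times S^n\to\R^{k+1}
  \]
  is continuous, nowhere zero, and odd in each variable. Its bihomogeneous extension is nonsingular, so $\TC(\R P^n)\le k$.
\end{proof}

\begin{proof}
  [Proof of Theorem \ref{main 2}]
  The dimension bound \cite[Theorem 4]{F} gives $\TC^m(G)\le 2m$, and hence $\alpha_G(n)\ge[n/2]$. For the upper bound, we follow the count in \cite{KM}. Let $k>n$, and write $q=[k/2]=2a+e$ with $e\in\{0,1\}$. Then $j=j_k$ equals $a+\alpha(q)$, and
  \[
    \alpha(j)\le\alpha(a)+\alpha(\alpha(q))\le(\alpha(q)-e)+\alpha(q).
  \]
  Hence $2j-\alpha(j)\ge 2a+e=q$. Put $m=2(j+\alpha(j)-1)$. By Lemma \ref{involution} and \eqref{Davis},
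  \[
    \TC^m(G)>4j-2\alpha(j)\ge 2q\ge k-1\ge n.
  \]
  As $G$ has torsion, $\cd(G)=\infty$. So Theorem \ref{main 1} gives $\TC^l(G)>n$ for all $l\ge m$, and thus
  \[
    \alpha_G(n)\le m-1=2j_k+2\alpha(j_k)-3.
  \]
  Taking the minimum over $n<k\le 2n$ completes the proof.
\end{proof}

\begin{proof}
  [Proof of Corollary \ref{main 3}]
  Since $\alpha(n)\le\log_2n+1$, taking $k=n+1$ in the definition of $\beta$ shows that $\beta(n)\le n/2+O(\log n)$. Now apply Theorem \ref{main 2}.
\end{proof}


\section{Further problems}

In this section, we record two questions that the argument above does not settle.

Proposition \ref{comparison} and Lemma \ref{lower bound} give $\TC^n(G)\le\TC^{n+1}(G)$ whenever $n<\cd(G)$, even if $\cd(G)$ is finite. A question of Kishimoto and Minowa \cite{KM} therefore reduces to the following.

\begin{problem}
  Does $\TC^n(G)\le\TC^{n+1}(G)$ hold when $n\ge\cd(G)$?
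\end{problem}

The sequential topological complexity $\TC_r(X)$ of Rudyak \cite{R} is defined by open covers of $X^r$ on whose members the $r$ projections are mutually homotopic. With $d=rn$, the proof of Proposition \ref{comparison} gives $\TC_r(X)\le\max\{\TC_r(Y),(r-1)n+1\}$. So an affirmative answer to the next question would extend Theorem \ref{main 1} to $\TC_r$.

\begin{problem}
  If $\cd(G)=\infty$, is $\TC_r(B_nG)\ge(r-1)n$ for all $r\ge 3$ and $n\ge 1$?
\end{problem}


\begin{thebibliography}{99}

  \bibitem{B} K.S. Brown, Cohomology of Groups, Grad. Texts in Math. \textbf{87}, Springer, 1982.

  \bibitem{D} D.M. Davis, A strong nonimmersion theorem for real projective spaces, Ann. of Math. (2) \textbf{120} (1984), no. 3, 517-528.

  \bibitem{F} M. Farber, Topological complexity of motion planning, Discrete Comput. Geom. \textbf{29} (2003), no. 2, 211-221.

  \bibitem{FTY} M. Farber, S. Tabachnikov, and S. Yuzvinsky, Topological robotics: motion planning in projective spaces, Int. Math. Res. Not. (2003), no. 34, 1853-1870.

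  \bibitem{GCV} J.M. Garc\'{i}a Calcines and L. Vandembroucq, Topological complexity and the homotopy cofibre of the diagonal map, Math. Z. \textbf{274} (2013), no. 1-2, 145-165.

  \bibitem{H} A. Hatcher, Algebraic Topology, Cambridge University Press, 2002.

  \bibitem{IKN} I. Izmestiev, S. Klee, and I. Novik, Simplicial moves on balanced complexes, \texttt{arXiv:1512.04384}.

  \bibitem{KM} D. Kishimoto and Y. Minowa, Topological complexity sequences of groups, \texttt{arXiv:2604.27514}.

  \bibitem{MM} E. Mac\'{i}as-Virg\'{o}s and D. Mosquera-Lois, Homotopic distance between maps, Math. Proc. Camb. Philos. Soc. \textbf{172} (2022), no. 1, 73-93.

  \bibitem{Mi1} J. Milnor, Construction of universal bundles, II, Ann. of Math. (2) \textbf{63} (1956), 430-436.

  \bibitem{Mi2} J. Milnor, On spaces having the homotopy type of a CW-complex, Trans. Amer. Math. Soc. \textbf{90} (1959), 272-280.

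  \bibitem{M} Y. Minowa, A strong lower bound for the topological complexity of lens spaces, \texttt{arXiv:2612.15373}.

  \bibitem{Mu} J.R. Munkres, Elements of Algebraic Topology, Addison-Wesley, 1984.

  \bibitem{P} P. Pave\v{s}i\'{c}, Monotonicity of the Schwarz genus, \texttt{arXiv:1901.00652}.

  \bibitem{R} Y.B. Rudyak, On higher analogs of topological complexity, Topology Appl. \textbf{157} (2010), no. 5, 916-920.

  \bibitem{S} A.S. Schwarz, The genus of a fiber space, Amer. Math. Soc. Transl. Ser. 2 \textbf{55} (1966), 49-140.

  \bibitem{Si} W. Singhof, Minimal coverings of manifolds with balls, Manuscripta Math. \textbf{29} (1979), 385-415.

\end{thebibliography}

\end{document}
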